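\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\umdimm}{\overline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\urdim}{\overline{\mathrm{rdim}}}
\newcommand{\lrdim}{\underline{\mathrm{rdim}}}
\newcommand{\rdim}{\mathrm{rdim}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\MT}{\mathscr{M}^T(\mathcal{X})}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\title[Rate distortion dimension and amenability]
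{Rate distortion dimension, ergodic decomposition and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsukamoto proved that upper rate distortion dimension is convex under ergodic decomposition for
$\mathbb{R}^d$-actions of finite upper metric mean dimension.
We determine the exact range of this theorem.
It holds for a locally compact second countable group if and only if the group is amenable and noncompact.
Unimodularity is not needed.
For every action of such a group we give exact formulas for the upper and lower rate distortion dimensions
of a convex combination of measures, and we replace the assumption on metric mean dimension by a
necessary and sufficient condition.
The main tool is a Shearer-type inequality for rate distortion, which we prove by the polarization process of coding theory.
\end{abstract}

\maketitle

\section{Main results}

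This paper determines when rate distortion dimension is compatible with ergodic decomposition.
Kawabata and Dembo \cite{KD} introduced this dimension to measure how fast the cost of lossy compression
grows as the permitted error tends to zero.
Through the variational principles of Lindenstrauss and Tsukamoto \cite{LT18,LT19} it has become the
measure theoretic counterpart of mean dimension \cite{Gromov} and of metric mean dimension \cite{LW}.

Consider a continuous action $T$ of $\mathbb{R}^d$ on a compact metric space $(\X,\dd)$, and a convex combination
$\mu=\int\nu\,d\lambda(\nu)$ of invariant probability measures.
Tsukamoto \cite[Theorems 1.1 and 1.2]{Tsu} proved that
\begin{align}
 \urdim(\mu)&\le\int\urdim(\nu)\,d\lambda(\nu), \label{convex}\\
 \lrdim(\mu)&\ge\int\lrdim(\nu)\,d\lambda(\nu), \label{concave}
\end{align}
where for \eqref{convex} he assumed that the upper metric mean dimension is finite.
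He showed that both inequalities can be strict and that \eqref{convex} can fail without the assumption.
He left noncommutative groups open.
Yang \cite{Yang} later obtained an analogue for the mean R\'enyi information dimension of $\mathbb{Z}$-actions.

We answer three questions raised by these results.
What are the exact values of the left-hand sides? For which actions is \eqref{convex} true?
For which groups does the theorem hold?

Throughout, $G$ is a locally compact second countable group with a right Haar measure $\m$, and
$T\colon G\times\X\to\X$ is a continuous action ($T^{gh}=T^gT^h$) on a compact metric space $(\X,\dd)$ of diameter $D$.
The space $\MT$ of invariant Borel probability measures carries the weak$^*$ topology. Logarithms are to base two.

A \textbf{window} is a relatively compact Borel set $F\subset G$.
Let $L^1(F,\X)$ be the separable metric space of Borel maps $y\colon F\to\X$, modulo null sets, with the metric
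$\int_F\dd(y_g,y'_g)\,d\m(g)$. Put
\[ \rho_F(x,y)=\int_F\dd(T^gx,y_g)\,d\m(g)\qquad(x\in\X,\ y\in L^1(F,\X)). \]
For $\mu\in\MT$ and $\m(F)>0$, let $R_F(\mu,\varepsilon)$ be the infimum of the mutual information $I(X;Y)$ over random variables
$X\in\X$ and $Y\in L^1(F,\X)$ with $\mathrm{Law}\,X=\mu$ and $\E\rho_F(X,Y)<\varepsilon\,\m(F)$.
The \textbf{rate distortion function} and the \textbf{upper rate distortion dimension} are
\[ R(\mu,\varepsilon)=\inf_F\frac{R_F(\mu,\varepsilon)}{\m(F)},\qquad
 \urdim(\mu)=\limsup_{\varepsilon\to0}\frac{R(\mu,\varepsilon)}{\log(1/\varepsilon)}. \]
Here and below $\inf_F$ runs over all windows of positive measure.
The lower limit defines $\lrdim(\mu)$, and we write $\rdim(\mu)$ when the two agree.
The \textbf{upper metric mean dimension} is
\[ \umdimm(\X,T,\dd)=\limsup_{\varepsilon\to0}\frac{1}{\log(1/\varepsilon)}\inf_F\frac{\log\#(\X,\dd_F,\varepsilon)}{\m(F)}, \]
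where $\#(\X,\dd_F,\varepsilon)$ is the least size of an open cover by sets of diameter less than $\varepsilon$
in the metric $\dd_F(x,x')=\sup_{g\in F}\dd(T^gx,T^gx')$.
It bounds $\urdim(\mu)$ from above, because $R_F(\mu,\varepsilon)\le\log\#(\X,\dd_F,\varepsilon)$.

An infimum over all windows makes sense for every group. It is also used to define naive entropy \cite{Burton} and
naive mean dimension \cite{LY}.
The paper \cite{Tsu} uses a limit along cubes instead. This gives the same rate distortion dimensions.

\begin{proposition}\label{prop:folner}
Let $G$ be unimodular, and let $F_n$ be windows of positive measure with $\m(gF_n\triangle F_n)/\m(F_n)\to0$ for every $g\in G$.
Then $\urdim(\mu)$ and $\lrdim(\mu)$ do not change if $R(\mu,\varepsilon)$ is replaced by the upper or the lower limit of
$R_{F_n}(\mu,\varepsilon)/\m(F_n)$ as $n\to\infty$.
\end{proposition}

Our results are expressed through the Legendre transform
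\[ \Phi(\mu,\beta)=\inf_{\varepsilon>0}\bigl(R(\mu,\varepsilon)+\beta\varepsilon\bigr)\qquad(\beta>0). \]
In all of them $\lambda$ is a Borel probability measure on $\MT$ and $\mu=\int\nu\,d\lambda(\nu)$.
The first theorem makes no assumption on the action.

\begin{theorem}\label{thm:formula}
Let $G$ be amenable and noncompact. Then for every $\lambda$
\[ \urdim(\mu)=\limsup_{\beta\to\infty}\int\frac{\Phi(\nu,\beta)}{\log\beta}\,d\lambda(\nu),\qquad
   \lrdim(\mu)=\liminf_{\beta\to\infty}\int\frac{\Phi(\nu,\beta)}{\log\beta}\,d\lambda(\nu). \]
\end{theorem}

The second theorem gives the exact hypothesis for convexity.
Its main cases are $\mathcal{E}=\MT$ and the set of ergodic measures.

\begin{theorem}\label{thm:criterion}
Let $G$ be amenable and noncompact, and let $\mathcal{E}\subset\MT$ be a Borel set. The following are equivalent.
\begin{enumerate}
\item The inequality \eqref{convex} holds whenever $\lambda(\mathcal{E})=1$.
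\item If $\lambda(\mathcal{E})=1$ and $\int\urdim(\nu)\,d\lambda(\nu)<\infty$, then $\urdim(\mu)<\infty$.
\item There is $C>0$ such that $\Phi(\nu,\beta)\le C\bigl(1+\urdim(\nu)\bigr)\log\beta$ for all $\nu\in\mathcal{E}$ and $\beta\ge2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ be amenable and noncompact.
\begin{enumerate}
\item If every invariant measure has finite upper rate distortion dimension, then \eqref{convex} holds for every $\lambda$.
This applies in particular when $\umdimm(\X,T,\dd)<\infty$.
\item Suppose that $\rdim(\nu)$ exists $\lambda$-almost everywhere and is $\lambda$-integrable.
Then $\rdim(\mu)$ exists and equals $\int\rdim(\nu)\,d\lambda(\nu)$ if and only if the functions
$\nu\mapsto\Phi(\nu,2^n)/n$ $(n\ge1)$ are uniformly $\lambda$-integrable.
\end{enumerate}
\end{corollary}

Already for $\mathbb{R}^d$, the hypothesis of part (1) is strictly weaker than that of \cite{Tsu}; see \S\ref{sec:another}.
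The inequality \eqref{concave} holds for every $G$ (Lemma \ref{lem:concave}).
For \eqref{convex} our class of groups cannot be enlarged.

\begin{theorem}\label{thm:converse}
Let $G$ be compact or nonamenable. Then there are a continuous action of $G$ on a compact metric space with
$\umdimm(\X,T,\dd)<\infty$, and a measure $\lambda$ concentrated on ergodic measures, such that
\[ \lrdim(\mu)>\int\urdim(\nu)\,d\lambda(\nu). \]
\end{theorem}

Thus \emph{Tsukamoto's convexity theorem holds for $G$ if and only if $G$ is amenable and noncompact.}

For $\mathbb{Z}$-actions, the ergodic decomposition of rate distortion functions, including its Lagrangian form,
is classical \cite{ECG}. For $\mathbb{R}^d$ and cubes, Theorem \ref{thm:formula} can be deduced by a Legendre transform
from the decomposition formula for $R$ proved in \cite{Tsu}.
Those results rely on the fact that large cubes are good windows for all measures at once.
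The difficulty in our setting is to find such common windows.
A nonunimodular group has no almost invariant windows at all, because some left translations rescale $\m$.

For Shannon entropy one compares windows by submodularity and Shearer's inequality \cite{DFR}.
(For topological mean dimension, the comparison of F{\o}lner sets with all finite sets in a countable amenable group
was recently achieved in \cite{QLZ}.)
For rate distortion we prove a submodularity inequality which loses a factor $3$ in $\beta$ at each intersection of windows
(Proposition \ref{prop:submodular}). We can therefore afford only $o(\log\beta)$ successive intersections.
We take unions and intersections of independent random windows. The covering probabilities then follow
Ar{\i}kan's polarization process for the erasure channel \cite{Arikan}, which converges so fast that
$O(\sqrt{\log\beta})$ intersections suffice.
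The result is Theorem \ref{thm:shearer}, an approximate form of Choquet's convexity theorem for submodular
set functions \cite{Choquet}. Reiter's condition then produces the common windows.

\begin{remark}
For $G=\mathbb{R}^d$ one may compute $\Phi$ in Theorems \ref{thm:formula} and \ref{thm:criterion} from the
rate distortion function of \cite{Tsu}. This follows from the estimate \eqref{eq:folner}, which is uniform in the measure.
For general $G$ we obtain identities between dimensions, and we do not claim an identity at a fixed $\beta$.
Theorem \ref{thm:converse} concerns the definitions given above and says nothing about sofic versions.
\end{remark}

\section{Mutual information and the Legendre transform}

This section collects the properties of $\Phi$ that hold for every group.
We use the basic properties of entropy and mutual information in \cite{Gray}.
In particular, the \emph{data-processing inequality} says that $I(X;Z)\le I(Y;Z)$ if $X$ and $Z$ are conditionally independent given $Y$.

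\subsection{The Legendre transform}

For any window $F$ put
\begin{equation}\label{eq:PhiF}
 \Phi_F(\mu,\beta)=\inf\bigl\{I(X;Y)+\beta\,\E\rho_F(X,Y)\bigm|\mathrm{Law}\,X=\mu,\ Y\in L^1(F,\X)\bigr\}.
\end{equation}
This is nondecreasing in $\beta$ and lies between $0$ and $\beta D\,\m(F)$. If $\m(F)>0$, then $\Phi_F/\m(F)$ is the Legendre
transform of $R_F/\m(F)$. Hence
\[ \Phi(\mu,\beta)=\inf_F\frac{\Phi_F(\mu,\beta)}{\m(F)}\le\beta D. \]
In \eqref{eq:PhiF} we may assume that $Y$ takes finitely many values. Indeed, replace $Y$ by the nearest of the first $k$ terms
of a dense sequence. This does not increase $I(X;Y)$, and the expected distortion converges as $k\to\infty$.

\begin{lemma}\label{lem:legendre}
Let $r\colon(0,\infty)\to[0,\infty)$ be nonincreasing, and let $0<c<1$ and $\beta>1$. Then
\begin{equation}\label{eq:legendre}
 \min\{r(\beta^{-c}),\beta^{1-c}\}\le\inf_{\varepsilon>0}\bigl(r(\varepsilon)+\beta\varepsilon\bigr)\le r(1/\beta)+1.
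\end{equation}
Consequently $\urdim(\mu)$ and $\lrdim(\mu)$ are the upper and lower limits of $\Phi(\mu,\beta)/\log\beta$ as $\beta\to\infty$.
These limits may be taken along $\beta=2^n$.
\end{lemma}

\begin{proof}
For the first inequality consider $\varepsilon\le\beta^{-c}$ and $\varepsilon>\beta^{-c}$ separately. For the second take $\varepsilon=1/\beta$.
Now divide by $\log\beta$, let $\beta\to\infty$, and let $c\to1$. The last assertion follows from monotonicity in $\beta$.
\end{proof}

A \textbf{code} on $F$ is a finitely supported probability measure $Q$ on $L^1(F,\X)$.
For fixed $\beta$ it defines a nonnegative continuous function
\[ \ell_Q(x)=-\log\sum_yQ(y)\,2^{-\beta\rho_F(x,y)}\qquad(x\in\X). \]
The next formula is standard in rate distortion theory \cite{Blahut}.

\begin{lemma}\label{lem:gibbs}
$\Phi_F(\mu,\beta)=\inf_Q\int\ell_Q\,d\mu$, where $Q$ runs over the codes on $F$.
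\end{lemma}

\begin{proof}
If $Y$ takes finitely many values and has conditional law $P_x$ given $X=x$, then
$I(X;Y)=\min_Q\int\mathrm{KL}(P_x\|Q)\,d\mu(x)$, where $\mathrm{KL}$ is relative entropy.
For the probability measure $Q_x(y)=Q(y)2^{\ell_Q(x)-\beta\rho_F(x,y)}$ we have
\[ \mathrm{KL}(P_x\|Q)+\beta\sum_yP_x(y)\rho_F(x,y)=\ell_Q(x)+\mathrm{KL}(P_x\|Q_x). \]
The minimum of this over $P_x$ is $\ell_Q(x)$.
\end{proof}

\begin{lemma}\label{lem:concave}
For each $\beta$ there are continuous functions $\ell_1,\ell_2,\dots$ on $\X$ such that
$\Phi(\nu,\beta)=\inf_i\int\ell_i\,d\nu$ for all $\nu\in\MT$.
The functions $\Phi(\cdot,\beta)$, $\urdim$ and $\lrdim$ are Borel. For $\mu=\int\nu\,d\lambda(\nu)$ we have
\begin{equation}\label{eq:lower}
 \Phi(\mu,\beta)\ge\int\Phi(\nu,\beta)\,d\lambda(\nu),
\end{equation}
and \eqref{concave} holds.
\end{lemma}

\begin{proof}
The functions $\ell_Q/\m(F)$, for all $F$ and $Q$, form a subset of the separable space $C(\X)$. Take a dense sequence in this subset.
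This gives the first claim, and hence \eqref{eq:lower}. The other claims follow from Lemma \ref{lem:legendre} and Fatou's lemma.
\end{proof}

\subsection{Dependence on the window}

\begin{lemma}\label{lem:basic}
Let $E,F$ be windows and $h\in G$.
\begin{enumerate}
\item $\Phi_{Fh}(\mu,\beta)=\Phi_F(\mu,\beta)$.
\item $\Phi_E(\mu,\beta)\le\Phi_F(\mu,\beta)+\beta D\,\m(E\setminus F)$.
\item If $\mu=\sum_{i=1}^kp_i\mu_i$ is a convex combination, then $\Phi_F(\mu,\beta)\le\sum_ip_i\Phi_F(\mu_i,\beta)+\log k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\rho_{Fh}(x,y)=\int_F\dd(T^gT^hx,y_{gh})\,d\m(g)$, and $T^h$ is a homeomorphism preserving $\mu$.

(2) Restrict $Y$ to $E\cap F$ and extend it by a constant on $E\setminus F$.

(3) For codes $Q_1,\dots,Q_k$, the code $Q=\frac1k\sum_iQ_i$ satisfies $\ell_Q\le\ell_{Q_i}+\log k$ for every $i$. Apply Lemma \ref{lem:gibbs}.
\end{proof}

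\begin{proposition}\label{prop:submodular}
For all windows $A$ and $B$,
\[ \Phi_{A\cup B}(\mu,\beta)+\Phi_{A\cap B}(\mu,\beta/3)\le\Phi_A(\mu,\beta)+\Phi_B(\mu,\beta). \]
\end{proposition}

\begin{proof}
Take pairs $(X,Y)$ and $(X,Y')$ as in \eqref{eq:PhiF} for $A$ and $B$ respectively, with $Y$ and $Y'$ finitely valued.
Couple them so that $Y$ and $Y'$ are conditionally independent given $X$.
Then $H(Y,Y'|X)=H(Y|X)+H(Y'|X)$, and so
\begin{equation}\label{eq:info}
 I(X;(Y,Y'))+I(Y;Y')=I(X;Y)+I(X;Y').
\end{equation}
Put $a=\E\rho_{A\cap B}(X,Y)$ and $b=\E\rho_{A\cap B}(X,Y')$. By symmetry we may assume $a\le b$.
Using $Y$ on $A$ and $Y'$ on $B\setminus A$, we get
\begin{equation}\label{eq:union}
 \Phi_{A\cup B}(\mu,\beta)\le I(X;(Y,Y'))+\beta\bigl(\E\rho_A(X,Y)+\E\rho_B(X,Y')-b\bigr).
\end{equation}

Next choose $\tilde X$, conditionally independent of $(X,Y')$ given $Y$, so that $(\tilde X,Y)$ has the same law as $(X,Y)$.
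Then $\mathrm{Law}\,\tilde X=\mu$ and $I(\tilde X;Y')\le I(Y;Y')$. For $g\in A\cap B$ we have
\[ \dd(T^g\tilde X,Y'_g)\le\dd(T^g\tilde X,Y_g)+\dd(Y_g,T^gX)+\dd(T^gX,Y'_g). \]
Hence $\E\rho_{A\cap B}(\tilde X,Y')\le2a+b\le3b$, and
\[ \Phi_{A\cap B}(\mu,\beta/3)\le I(Y;Y')+\beta b. \]
Add this to \eqref{eq:union}, use \eqref{eq:info}, and take the infimum over both pairs.
\end{proof}

\section{Proofs of the main theorems}

In this section we prove a Shearer-type inequality and deduce Proposition \ref{prop:folner},
Theorems \ref{thm:formula} and \ref{thm:criterion}, and Corollary \ref{cor:main} from it.

\subsection{Polarization}

For an integer $j\ge0$ and $p\in[0,1]$ put
\[ q_j(p)=1-(1-p)^{2^j},\qquad\pi_j(p)=q_j(p)^2. \]
Let $J_1,J_2,\dots$ be independent with $\Pb(J_k=j)=2^{-j-1}$, and put $P_n=\pi_{J_n}\circ\dots\circ\pi_{J_1}$.
This is a random increasing homeomorphism of $[0,1]$.
It is the process of \cite{Arikan}, which applies $p\mapsto2p-p^2$ or $p\mapsto p^2$ with equal probability, stopped at the $n$-th squaring.
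The rapid convergence of that process is due to Ar{\i}kan and Telatar \cite{AT}.
We need an error small relative to $p$, uniformly as $p\to0$, so we give a proof.

\begin{lemma}\label{lem:polar}
We have $\E P_n(p)=p$. For every $0<c<1$ and all sufficiently large $n$,
\[ \Pb\bigl(P_{2n}(p)\ge1-2^{-n^2}\bigr)\ge cp\qquad\text{for all }p\in[0,1]. \]
\end{lemma}

\begin{proof}
We may assume $0<p<1$. From $q_{j+1}=2q_j-q_j^2$ we get
\begin{align*}
 2^{-j-1}q_j^2&=2^{-j}q_j-2^{-j-1}q_{j+1},\\
 2^{-j-1}q_j^4&=2^{-j}q_j^2-2^{-j-1}q_{j+1}^2+2^{-j}q_j^2(1-q_j)^2.
\end{align*}
Summing over $j$ gives $\E P_1(p)=p$, hence $\E P_n(p)=p$, and
\begin{equation}\label{eq:variance}
 \E P_1(p)^2-p^2=\sum_{j\ge0}2^{-j}q_j^2(1-q_j)^2\ge\frac{p(1-p)^2}{32}.
\end{equation}
For the inequality, use the term $j=0$ if $p\ge1/4$. Otherwise use the first $j$ with $q_j\ge1/4$.
For this $j$ we have $q_j\le2q_{j-1}<1/2$. So $q_j(1-q_j)\ge3/16$ and $e^{-p2^j}\ge1-q_j>1/2$, and the latter gives $2^{-j}>p$.

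\textbf{Step 1.} Write $P_k=P_k(p)$ and $v_k=\E[P_k(1-P_k)]$. By \eqref{eq:variance} and the Cauchy--Schwarz inequality,
\[ v_k-v_{k+1}\ge\frac{\E[P_k(1-P_k)^2]}{32}\ge\frac{v_k^2}{32p}. \]
Summing over $k<n$ gives $nv_n^2\le32pv_0\le32p^2$, so $v_n\le6p/\sqrt n$. Therefore
\[ \Pb(P_n\ge1-n^{-1/4})\ge p-\E\bigl[P_n\,1_{\{1-P_n>n^{-1/4}\}}\bigr]\ge p-n^{1/4}v_n\ge(1-6n^{-1/4})p. \]

\textbf{Step 2.} Put $L_k=-\log(1-P_{n+k})$ and $\Sigma_k=J_{n+1}+\dots+J_{n+k}$.
Since $1-\pi_j(p)\le2(1-p)^{2^j}$, we have $L_k\ge2^{J_{n+k}}L_{k-1}-1$. By induction,
\[ L_n\ge2^{\Sigma_n}(L_0-W),\qquad\text{where }W=\sum_{k\ge1}2^{-\Sigma_k}. \]
We have $\E2^{-\Sigma_k}=(2/3)^k$ and $\E W=2$. By Markov's inequality, the event
\[ \{W\le\tfrac14\log n-1\}\cap\{2^{\Sigma_n}\ge n^2\} \]
has probability tending to one. It does not depend on $p$, and it is independent of $P_n$.
If it occurs and $P_n\ge1-n^{-1/4}$, then $L_n\ge n^2$. Together with Step 1 this proves the lemma.
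\end{proof}

\subsection{A Shearer-type inequality}

For a bounded Borel function $f\ge0$ on $G$ which vanishes outside a compact set, define
\[ \widehat\Phi_f(\mu,\beta)=\int_0^\infty\Phi_{\{f\ge t\}}(\mu,\beta)\,dt. \]
By Lemma \ref{lem:basic} (2), the integrand is nonincreasing and
\begin{equation}\label{eq:lipschitz}
 \widehat\Phi_f(\mu,\beta)\le\widehat\Phi_{f'}(\mu,\beta)+\beta D\norm{f-f'}_{L^1(\m)}.
\end{equation}

\begin{theorem}\label{thm:shearer}
For every $0<c<1$ there is $\beta_0(c)$, depending only on $c$, with the following property.
Let $f=\sum_{i=1}^kw_i1_{F_i}$ with windows $F_i$ and weights $w_i>0$. Then for all $\mu\in\MT$ and $\beta\ge\beta_0(c)$,
\[ c\,\widehat\Phi_f(\mu,\beta^c)\le\sum_{i=1}^kw_i\Phi_{F_i}(\mu,\beta)+D\int f\,d\m. \]
\end{theorem}

\begin{proof}
We omit $\mu$ from the notation. Let $B$ be any random window with finitely many values.
Let $B^{[j]}$ be the union of $2^j$ independent copies of $B$, and let $B^{(j)}$ be the intersection of two independent copies of $B^{[j]}$.
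Then $\Pb(g\in B^{(j)})=\pi_j(\Pb(g\in B))$ for every $g\in G$. Proposition \ref{prop:submodular} gives
\[ \E\Phi_{B^{(j)}}(\beta/3)\le2\,\E\Phi_{B^{[j]}}(\beta)-\E\Phi_{B^{[j+1]}}(\beta). \]
Multiplying by $2^{-j-1}$ and summing, we obtain for every $\beta>0$
\begin{equation}\label{eq:round}
 \sum_{j\ge0}2^{-j-1}\,\E\Phi_{B^{(j)}}(\beta/3)\le\E\Phi_B(\beta).
\end{equation}

By homogeneity we may assume $\sum_iw_i=1$. Let $B$ equal $F_i$ with probability $w_i$, so that $\Pb(g\in B)=f(g)$.
Put $n=\lceil\sqrt{\log\beta}\,\rceil$. Choose $\beta_0(c)\ge2$ so that for $\beta\ge\beta_0(c)$
Lemma \ref{lem:polar} applies to $n$, and $9^{-n}\beta\ge\beta^c$.

For $\omega=(j_1,\dots,j_{2n})$ let $B_\omega=(\cdots(B^{(j_1)})\cdots)^{(j_{2n})}$ and $P_\omega=\pi_{j_{2n}}\circ\dots\circ\pi_{j_1}$.
Then $\Pb(g\in B_\omega)=P_\omega(f(g))$. Give $\omega$ the law of $(J_1,\dots,J_{2n})$.
Applying \eqref{eq:round} $2n$ times, we get
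\begin{equation}\label{eq:iterate}
 \E_\omega\,\E\Phi_{B_\omega}(\beta^c)\le\E_\omega\,\E\Phi_{B_\omega}(9^{-n}\beta)\le\sum_iw_i\Phi_{F_i}(\beta).
\end{equation}

Put $t_\omega=P_\omega^{-1}(1-1/\beta)\in(0,1)$. If $f(g)\ge t_\omega$, then
\[ \Pb(g\notin B_\omega)\le\frac1\beta\le\frac2\beta P_\omega(f(g)). \]
Since $\E_\omega P_\omega(p)=p$, it follows that
$\E_\omega\,\E\,\m(\{f\ge t_\omega\}\setminus B_\omega)\le\frac2\beta\int f\,d\m$.
Write $\varphi(t)=\Phi_{\{f\ge t\}}(\beta^c)$. Lemma \ref{lem:basic} (2), \eqref{eq:iterate} and $2\beta^{c-1}\le1$ now give
\[ \E_\omega\varphi(t_\omega)\le\sum_iw_i\Phi_{F_i}(\beta)+D\int f\,d\m. \]

Finally, $2^{-n^2}\le1/\beta$, so Lemma \ref{lem:polar} shows that $\Pb(t_\omega\le p)\ge cp$ for all $p\in[0,1]$.
As $\varphi$ is nonincreasing, each set $\{t\in(0,1]\mid\varphi(t)>u\}$ is empty or an interval with left endpoint $0$.
The probability that it contains $t_\omega$ is therefore at least $c$ times its length. Integrating over $u>0$ gives
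$\E_\omega\varphi(t_\omega)\ge c\int_0^1\varphi(t)\,dt=c\,\widehat\Phi_f(\beta^c)$.
\end{proof}

For a window $F$ of positive measure and a compactly supported probability measure $w$ on $G$, put
\[ f_{F,w}(g)=\frac1{\m(F)}\int1_{Fh}(g)\,dw(h). \]
This is the density, with respect to $\m$, of the product $kh$, where $k$ is $\m$-uniform on $F$ and $h$ is independent of $k$ with law $w$.

\begin{corollary}\label{cor:translate}
For $\beta\ge\beta_0(c)$ we have $c\,\widehat\Phi_{f_{F,w}}(\mu,\beta^c)\le\Phi_F(\mu,\beta)/\m(F)+D$.
\end{corollary}

\begin{proof}
For finitely supported $w$ this follows from Theorem \ref{thm:shearer} and Lemma \ref{lem:basic} (1).
The map $h\mapsto1_{Fh}$ is continuous into $L^1(\m)$. So a general $f_{F,w}$ is an $L^1$-limit of such functions, and \eqref{eq:lipschitz} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:folner}]
Fix $F$. Let $w_n$ be the uniform measure on $F_n$ and put $f_n=\m(F_n)f_{F,w_n}$.
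By unimodularity, $f_n=\m(F)^{-1}\int_F1_{kF_n}\,d\m(k)$. Dominated convergence gives
\[ \frac{\norm{f_n-1_{F_n}}_{L^1}}{\m(F_n)}\le\frac1{\m(F)}\int_F\frac{\m(kF_n\triangle F_n)}{\m(F_n)}\,d\m(k)\to0. \]
Apply \eqref{eq:lipschitz} and Corollary \ref{cor:translate}, and take the infimum over $F$. This yields
\begin{equation}\label{eq:folner}
 c\limsup_{n\to\infty}\frac{\Phi_{F_n}(\mu,\beta^c)}{\m(F_n)}\le\Phi(\mu,\beta)+D\qquad(\beta\ge\beta_0(c)).
\end{equation}
Put $R^+(\varepsilon)=\limsup_nR_{F_n}(\mu,\varepsilon)/\m(F_n)$. Applying \eqref{eq:legendre} to each $R_{F_n}/\m(F_n)$, we get
\[ c\min\bigl\{R^+(\beta^{-c^2}),\beta^{c(1-c)}\bigr\}\le\Phi(\mu,\beta)+D. \]
So the upper and lower limits of $R^+(\varepsilon)/\log(1/\varepsilon)$ are at most $c^{-3}\urdim(\mu)$ and $c^{-3}\lrdim(\mu)$ respectively.
Let $c\to1$. The opposite inequalities hold because $R(\mu,\varepsilon)\le R_{F_n}(\mu,\varepsilon)/\m(F_n)$ for every $n$.
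\end{proof}

\subsection{Convex combinations of measures}

We use Reiter's characterization of amenability \cite{Greenleaf}: for every compact $K\subset G$ and $\delta>0$ there is a
compactly supported probability measure $w$ on $G$ whose left translates by elements of $K$ all lie within $\delta$ of $w$
in total variation norm.

\begin{theorem}\label{thm:upper}
Let $G$ be amenable and noncompact, and let $\mu=\int\nu\,d\lambda(\nu)$. For $0<c<1$ and $\beta\ge\beta_0(c)$,
\[ c\,\Phi(\mu,\beta^c)\le\int\Phi(\nu,\beta)\,d\lambda(\nu)+D. \]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that $\mu=\sum_{i=1}^kp_i\mu_i$. Take windows $F_1,\dots,F_k$ of positive measure and $\delta>0$.
Choose $w$ by Reiter's condition for the closure of $\bigcup_iF_i$, and put $f_i=f_{F_i,w}$.
Each measure $f_i\m$ is an average of left translates of $w$ by elements of $F_i$. Hence $\norm{f_i-f_1}_{L^1}\le2\delta$.

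Since $G$ is noncompact, the support of $f_1$ has arbitrarily many disjoint right translates.
Replace $w$ by the average of the corresponding right translates of $w$. This replaces each $f_i$ by the same average of its right translates.
The bound $\norm{f_i-f_1}_{L^1}\le2\delta$ is preserved, and we can achieve $f_1\le\delta$ everywhere.

We have $\int_0^\delta\m\{f_1\ge t\}\,dt=1$. The definition of $\Phi$, Lemma \ref{lem:basic} (3) and \eqref{eq:lipschitz} give
\begin{align*}
 \Phi(\mu,\beta^c)\le\widehat\Phi_{f_1}(\mu,\beta^c)&\le\sum_ip_i\widehat\Phi_{f_1}(\mu_i,\beta^c)+\delta\log k\\
 &\le\sum_ip_i\widehat\Phi_{f_i}(\mu_i,\beta^c)+\delta(2\beta D+\log k).
\end{align*}
Apply Corollary \ref{cor:translate} to each term, let $\delta\to0$, and take the infimum over the $F_i$. We obtain
\[ c\,\Phi(\mu,\beta^c)\le\sum_ip_i\Phi(\mu_i,\beta)+D. \]

\textbf{Step 2.} For general $\lambda$, take the functions $\ell_i$ of Lemma \ref{lem:concave} and put $u_k(\nu)=\min_{i\le k}\int\ell_i\,d\nu$.
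Partition $\MT$ into Borel sets $A_1,\dots,A_k$ such that $u_k(\nu)=\int\ell_i\,d\nu$ on $A_i$.
Put $p_i=\lambda(A_i)$, discard the indices with $p_i=0$, and put $\mu_i=p_i^{-1}\int_{A_i}\nu\,d\lambda(\nu)$.
Then $\mu=\sum_ip_i\mu_i$ and
\[ \sum_ip_i\Phi(\mu_i,\beta)\le\sum_ip_i\int\ell_i\,d\mu_i=\int u_k\,d\lambda. \]
The bounded functions $u_k$ decrease to $\Phi(\cdot,\beta)$. So Step 1 proves the theorem.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:formula} and \ref{thm:criterion}}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By \eqref{eq:lower} and Theorem \ref{thm:upper}, for $\beta\ge\beta_0(c)$,
\[ c^2\,\frac{\Phi(\mu,\beta^c)}{\log\beta^c}-\frac D{\log\beta}\le\int\frac{\Phi(\nu,\beta)}{\log\beta}\,d\lambda(\nu)\le\frac{\Phi(\mu,\beta)}{\log\beta}. \]
Take upper or lower limits, use Lemma \ref{lem:legendre}, and let $c\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
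Clearly (1) implies (2).

Assume (3). To prove (1) we may suppose that $\urdim$ is $\lambda$-integrable.
Then the functions $\Phi(\cdot,\beta)/\log\beta$ have a common integrable majorant.
So (1) follows from Theorem \ref{thm:formula} and the reverse Fatou lemma.

Suppose that (3) fails. We disprove (2) by a countable convex combination. (Such combinations are used for a related purpose in \cite{CP}.)
There are $\nu_n\in\mathcal{E}$ and $\beta_n\ge2$ such that $r_n=1+\urdim(\nu_n)$ is finite and
\[ \Phi(\nu_n,\beta_n)>4^nr_n\log\beta_n\qquad(n\ge1). \]
Since $\Phi(\nu_n,\beta_n)\le\beta_nD$, we have $\beta_n\to\infty$.
Put $p_n=a\,2^{-n}/r_n$, where $a\ge1$ is chosen so that $\sum_np_n=1$, and let $\lambda=\sum_np_n\delta_{\nu_n}$.
Then $\int\urdim\,d\lambda\le a$. On the other hand \eqref{eq:lower} gives
$\Phi(\mu,\beta_n)\ge p_n\Phi(\nu_n,\beta_n)\ge2^n\log\beta_n$. Hence $\urdim(\mu)=\infty$.
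\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The hypothesis of part (1) implies condition (2) of Theorem \ref{thm:criterion} for $\mathcal{E}=\MT$.
In part (2), the nonnegative functions $\Phi(\cdot,2^n)/n$ converge almost everywhere to the integrable function $\rdim$.
By the theorems of Scheff\'e and Vitali, their integrals converge to $\int\rdim\,d\lambda$ exactly when they are uniformly integrable.
Now apply Theorem \ref{thm:formula}, in which, by monotonicity, we may take $\beta=2^n$.
\end{proof}

\section{Construction of an example: Proof of Theorem \ref{thm:converse}}

Until the last subsection we assume that $G$ is nonamenable.
We will construct finitely many measures $\nu_s$, indexed by group elements $s$.
A window is good for $\nu_s$ only if it is, in a suitable sense, almost invariant under $s$.
Each $\nu_s$ has good windows, but no window is good for all of them.

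\subsection{Preparations on the group}

The first lemma will keep the metric mean dimension finite.
For discrete $G$ one can take $W=\{e\}$ and the discrete metric.

\begin{lemma}\label{lem:metric}
There are a compact normal subgroup $W\subset G$ and a compatible right-invariant metric $\sigma\le1$ on $G'=G/W$ such that
$V=\{p\mid\sigma(p,e)<1\}$ is relatively compact and every compact subset of $G'$ has finite upper box dimension.
\end{lemma}

\begin{proof}
We use two facts from structure theory \cite{Iwasawa,MZ}.
A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group.
If a locally compact group is compact modulo its identity component, then every neighborhood of the identity contains
a compact normal subgroup with Lie quotient.

Let $W$ be the largest compact normal subgroup of the identity component of $G$.
It is normal in $G$, and the identity component $G'_0$ of $G'$ is a Lie group.
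By van Dantzig's theorem there is an open subgroup $L\subset G'$ with $L/G'_0$ profinite.
As $G'_0$ has no small subgroups, $L$ has a compact normal subgroup $C$ with $L/C$ Lie and $C\cap G'_0=\{e\}$.

Let $\sigma_1$ be the pullback to $L$ of a right-invariant Riemannian distance on $L/C$, truncated at $1$ and equal to $1$ between components.
Take open normal subgroups $L=L_0\supset L_1\supset\cdots$ with intersection $G'_0$, and put
\[ \sigma_2(p,q)=\sup\{[L:L_n]^{-1}\mid pq^{-1}\notin L_n\}\qquad(\sup\emptyset=0). \]
For $0<\varepsilon<1$, the group $L$ is covered by at most $1/\varepsilon$ sets of $\sigma_2$-diameter at most $\varepsilon$.
So $\sigma=\max(\sigma_1,\sigma_2)$ is a continuous right-invariant metric on $L$ for which compact sets have finite upper box dimension.
Its small balls are relatively compact, so it is compatible with the topology.
Extend it to $G'$ by right invariance, with distance $1$ between different right cosets of $L$.
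Finally replace $\sigma$ by $\min(1,b\sigma)$ for a large constant $b$.
\end{proof}

The group $G'$ is nonamenable. Write $g\mapsto g'$ for the quotient map, and let $\m'$ be the image of $\m$, which is a right Haar measure on $G'$.

\begin{lemma}\label{lem:expansion}
There are $\gamma>0$, a finite set $S\subset G'$, compact sets $F_s\subset G'$ $(s\in S)$ and a relatively compact open neighborhood $U$ of $e$ such that
\begin{align}
 \frac1{|S|}\sum_{s\in S}\m'(E\cup sE)&\ge(1+2\gamma)\,\m'(E)\quad\text{for all Borel }E\subset G',\label{eq:expand}\\
 \m'\bigl((U\cup sU)F_s\bigr)&<(1+\gamma)\,\m'(F_s)\quad\text{for all }s\in S.\label{eq:single}
\end{align}
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the modular function of $G'$. Left translations by $N$ preserve $\m'$.
Since $G'/N$ is abelian, $N$ is nonamenable.

Suppose that \eqref{eq:expand} fails for every finite $S\subset N$ and every $\gamma>0$.
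Then there is a net of sets $E$ of finite positive measure with $\m'(sE\triangle E)/\m'(E)\to0$ for each $s\in N$.
A cluster point of the uniform measures on these sets is a mean on the bounded Borel functions on $G'$ which is invariant under left translation by $N$.
Take a Borel section $\varsigma$ of $G'\to N\backslash G'$ and push the mean forward by $p\mapsto p\,\varsigma(Np)^{-1}$.
We obtain a left-invariant mean on the bounded continuous functions on $N$, a contradiction.
So \eqref{eq:expand} holds for some finite $S\subset N$ and some $\gamma>0$.

For $s\in S$ take a compact set $E_0$ of positive measure and put $E_{n+1}=E_n\cup sE_n$.
Then $E_n=\bigcup_{k=0}^ns^kE_0$, so $\m'(E_n)$ grows at most linearly. Hence some $F_s=E_n$ satisfies $\m'(F_s\cup sF_s)<(1+\gamma)\m'(F_s)$.
By compactness and outer regularity, \eqref{eq:single} holds for small $U$.
\end{proof}

\subsection{The action and the measure}

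For a compact metrizable space $A$, let $\mathcal{C}(A)$ be the set of closed subsets $x\subset G'\times A$ such that
\begin{itemize}
\item $\sigma(p,q)=1$ for any two distinct elements $(p,a)$ and $(q,b)$ of $x$;
\item $x$ meets $\overline Vh\times A$ for every $h\in G'$.
\end{itemize}
We call $p$ the \emph{position} and $a$ the \emph{mark} of $(p,a)$.
Both conditions are closed in the Fell topology, so $\mathcal{C}(A)$ is compact and metrizable.
The group $G'$ acts on it continuously by $T^hx=\{(ph^{-1},a)\mid(p,a)\in x\}$, and $G$ acts through $G'$.

Let $\Lambda=\{0,1\}^{\mathbb{N}}$. We construct a random element of $\mathcal{C}(\Lambda)$ by the usual hard-core thinning.
Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes of intensity $\m'$, whose points carry independent uniform marks in $\Lambda$.
At stage $k$ accept $p\in\Pi_k$ if $Vp$ contains no point accepted earlier and no other point of $\Pi_k$, counted with multiplicity.
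The set $\Gamma$ of accepted points is $1$-separated.

Almost surely $\Gamma$ meets every $\overline Vh$. Otherwise $\Gamma\cap VO=\emptyset$ for some $O$ in a fixed countable base of
nonempty relatively compact open sets. But almost surely, for each such $O$, some $\Pi_k$ has exactly one point in $VO$ and this point lies in $O$.
That point would have been accepted.

Our random element is an equivariant function of a Poisson process, on which the noncompact group $G'$ acts in a mixing way.
Its law is therefore invariant and ergodic. Given $\Gamma$, the marks are independent and uniform.
By uniqueness of Haar measure there is $\theta\in(0,\infty)$ such that $\E|\Gamma\cap E|=\theta\,\m'(E)$ for all Borel sets $E$.

Next we enlarge the marks so that one marked point determines the whole configuration.
For $n\ge1$ take a continuous surjection $\kappa_n\colon\Lambda\to\mathcal{C}(\Lambda^n)$ and a Borel right inverse $\iota_n$ of it.
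Let $A$ be the Cantor set of sequences $a=(a^0,a^1,\dots)$ in $\Lambda$.
For $x\in\mathcal{C}(A)$ let $x^{<n}\in\mathcal{C}(\Lambda^n)$ be obtained by keeping only $a^0,\dots,a^{n-1}$ in each mark. Put
\[ \Zs=\{x\in\mathcal{C}(A)\mid\kappa_n(a^n)=T^px^{<n}\text{ for all }(p,a)\in x\text{ and }n\ge1\}. \]
This set is closed and invariant. Any one element $(p,a)$ of $x\in\Zs$ determines all $x^{<n}$, and hence $x$.
The recursion $a^n=\iota_n(T^px^{<n})$ defines an equivariant Borel map $\mathcal{C}(\Lambda)\to\Zs$ which keeps the positions and uses the old marks as $a^0$.
Let $\nu$ be the image of the law constructed above. It is an ergodic measure on $\Zs$.

\subsection{The metric}

Let $\phi\colon G'\to[0,1]$ be Lipschitz with compact support, and let $\tau\le1$ be a continuous pseudometric on $A$. For $x,x'\in\Zs$ put
\[ u_x(q,b)=\max_{(p,a)\in x}\bigl(\phi(p)-\sigma(p,q)-\tau(a,b)\bigr)_+,\qquad e_{\phi,\tau}(x,x')=\norm{u_x-u_{x'}}_\infty. \]
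The function under the maximum depends continuously on $(p,a)$ in the supremum norm, and it vanishes for $p$ outside a compact set.
So $e_{\phi,\tau}\le1$ is a continuous pseudometric on $\Zs$.
Suppose that $(p,a)\in x$ and $\phi(p)=1$. Evaluating $u_x$ and $u_{x'}$ at $(p,a)$ shows:
\begin{enumerate}
\item[(a)] if $e_{\phi,\tau}(x,x')=0$, then $(p,a')\in x'$ for some $a'$ with $\tau(a,a')=0$;
\item[(b)] if $(p,a')\in x'$, then $e_{\phi,\tau}(x,x')\ge\tau(a,a')$.
\end{enumerate}

Take a compact symmetric neighborhood $K\subset U$ of $e$.
Choose functions $\phi_0$ and $\phi_s$ $(s\in S)$ as above such that $\phi_0=1$ on $\overline V$, $\phi_s=1$ on $K\cup sK$, and $\phi_s=0$ outside $U\cup sU$.
Let $\tau_0\le1$ be a compatible metric on $A$ of finite upper box dimension.
For $M\ge1$ put $\tau_M(a,b)=2^{-k/M}$, where $k\in\{0,1,\dots,\infty\}$ is the length of the longest common initial word of $a^0$ and $b^0$. Define
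\[ \dd_s=\max(e_{\phi_0,\tau_0},e_{\phi_s,\tau_M}). \]
Every $x\in\Zs$ has a position in $\overline V$. So by (a) and the definition of $\Zs$, the continuous pseudometric $\dd_s$ is a metric, and hence a compatible one.

Let $\X$ be the disjoint union of the spaces $(\Zs,\dd_s)$, $s\in S$, with distance $1$ between different copies.
Let $\nu_s$ be the copy of $\nu$ on the $s$-th piece, and put $\mu=|S|^{-1}\sum_s\nu_s$.
Only the metric depends on $M$.

\begin{lemma}\label{lem:components}
We have $\umdimm(\X,T,\dd)<\infty$. There is a constant $C_0$, independent of $M$, such that
$\urdim(\nu_s)\le(1+\gamma)\theta M+C_0$ for all $s\in S$.
\end{lemma}

\begin{proof}
Let $F\subset G'$ be compact with positive measure, and let $0<\varepsilon<1/2$.
Put $B_s=(U\cup sU)F$ and $B=B_s\cup(\operatorname{supp}\phi_0)F$.
Partition $B_s$ and $B\setminus B_s$ into Borel cells of $\sigma$-diameter at most $\varepsilon$, and partition $A$ into Borel cells of $\tau_0$-diameter at most $\varepsilon$.
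The number of cells can be bounded by a power of $1/\varepsilon$.
Each $x\in\Zs$ has a bounded number of positions in $B$, and at most one in each cell.

Let $\xi(x)$ list the product cells of $B\times A$ which meet $x$. It takes at most $\varepsilon^{-C}$ values, where $C$ is independent of $\varepsilon$ and $M$.
Let $\zeta(x)$ list, for each occupied cell of $B_s$, the first $k=\lceil M\log(1/\varepsilon)\rceil$ digits of the corresponding $a^0$.
For $h\in F$, we have $\phi_0(ph^{-1})=0$ if $p\notin B$, and $\phi_s(ph^{-1})=0$ if $p\notin B_s$.
Since $\sigma$ is right-invariant and $\phi_0,\phi_s$ are Lipschitz, there is a constant $C'$ such that
\[ (\xi,\zeta)(x)=(\xi,\zeta)(x')\quad\Longrightarrow\quad\sup_{h\in F}\dd_s(T^hx,T^hx')\le C'\varepsilon. \]
For fixed $M$ the number of values of $(\xi,\zeta)$ is bounded by a power of $1/\varepsilon$.
Using the preimage of $F$ in $G$ as a window, with the same $F$ for all $s$, we get $\umdimm(\X,T,\dd)<\infty$.

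Now take $F=F_s$, and let $Y$ be the orbit of a fixed representative of the level set of $(\xi,\zeta)$ containing $X$.
Since $\xi$ determines the number of occupied cells of $B_s$, we obtain
\[ \m'(F_s)\,R(\nu_s,2C'\varepsilon)\le H(\xi)+H(\zeta|\xi)\le C\log(1/\varepsilon)+k\,\theta\,\m'(B_s). \]
The second claim follows from \eqref{eq:single}.
\end{proof}

For the lower bound put $\psi(t)=-\log\E\,2^{-t\tau_M(a,b)}$ for $t\ge0$, where $a^0$ is uniform and $b$ is fixed.
This does not depend on $b$. It is increasing, concave by H\"older's inequality, and $\psi(0)=0$.
From $\Pb(\tau_M(a,b)\le r)\le r^M$ we get $2^{-\psi(t)}\le r^M+2^{-tr}$. The choice $r=M(\log t)/t$ shows that
\begin{equation}\label{eq:psi}
 \liminf_{t\to\infty}\frac{\psi(t)}{\log t}\ge M.
\end{equation}

\begin{lemma}\label{lem:mixture}
$\lrdim(\mu)\ge(1+2\gamma)\theta M$.
\end{lemma}

\begin{proof}
Let $F\subset G$ be any window of positive measure. For $p\in G'$ put
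\[ v(p)=\m\{g\in F\mid p(g')^{-1}\in K\},\qquad v_s(p)=\max\{v(p),v(s^{-1}p)\}. \]
Then $0\le v\le\m'(K)$ and $\int v\,d\m'=\m'(K)\m(F)$.
Let $n$ bound the size of the $1$-separated subsets of all the sets $K\cup sK$.
Suppose that $x,x'\in\Zs$ have the same set of positions $\Gamma$, with marks $a_p$ and $a'_p$.
By (b), $n\,\dd_s(T^gx,T^gx')$ is at least the sum of $\tau_M(a_p,a'_p)$ over those $p\in\Gamma$ with $p(g')^{-1}\in K\cup sK$. Hence
\begin{equation}\label{eq:distortion}
 \int_F\dd_s(T^gx,T^gx')\,d\m(g)\ge\frac1n\sum_{p\in\Gamma}v_s(p)\,\tau_M(a_p,a'_p).
\end{equation}

Let $y\in L^1(F,\X)$. Choose $x'$ minimizing $\rho_F(\cdot,y)$ on the compact set of points of the $s$-th piece whose set of positions is $\Gamma$.
For $x$ in that set, the left-hand side of \eqref{eq:distortion} is at most $2\rho_F(x,y)$.
Under $\nu_s$ the coordinates $a_p^0$ are independent and uniform given $\Gamma$. Therefore
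\[ \E\bigl[2^{-\beta\rho_F(x,y)}\bigm|\Gamma\bigr]\le\prod_{p\in\Gamma}2^{-\psi(\beta v_s(p)/2n)}. \]
Average this over $y$ according to a code $Q$, and apply Jensen's inequality to $-\log$. We get
\[ \int\ell_Q\,d\nu_s\ge\E\sum_{p\in\Gamma}\psi\Bigl(\frac{\beta v_s(p)}{2n}\Bigr)=\theta\int\psi\Bigl(\frac{\beta v_s}{2n}\Bigr)d\m'. \]

If $E=\{\psi(\beta v/2n)>t\}$, then $\{\psi(\beta v_s/2n)>t\}=E\cup sE$.
So \eqref{eq:expand}, integrated over $t>0$, and then the concavity of $\psi$ give
\[ \int\ell_Q\,d\mu\ge(1+2\gamma)\theta\int\psi\Bigl(\frac{\beta v}{2n}\Bigr)d\m'
   \ge(1+2\gamma)\theta\,\m(F)\,\psi\Bigl(\frac{\beta\,\m'(K)}{2n}\Bigr). \]
As $F$ and $Q$ are arbitrary, the lemma follows from Lemmas \ref{lem:gibbs} and \ref{lem:legendre} and from \eqref{eq:psi}.
\end{proof}

\subsection{Conclusion of the proof}

If $G$ is nonamenable, choose $M>C_0/(\gamma\theta)$. Lemmas \ref{lem:components} and \ref{lem:mixture} give
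$\lrdim(\mu)>\max_s\urdim(\nu_s)$, and the measures $\nu_s$ are ergodic.

If $G$ is compact, let it act trivially on $\Lambda$, equipped with the metric $2^{-k}$ used to define $\tau_1$.
The upper metric mean dimension is at most $1/\m(G)$. The ergodic measures are the point masses, which have rate distortion dimension zero.
Let $\mu$ be the uniform measure. Choosing a minimizer of $\rho_F(\cdot,y)$ as in the last proof, we get
$\int2^{-\beta\rho_F(x,y)}d\mu(x)\le2^{-\psi(\beta\m(F)/2)}$ for every $y$. By Jensen's inequality and concavity,
\[ \Phi_F(\mu,\beta)\ge\psi\bigl(\beta\m(F)/2\bigr)\ge\frac{\m(F)}{\m(G)}\,\psi\bigl(\beta\m(G)/2\bigr). \]
Hence $\lrdim(\mu)\ge1/\m(G)>0$. This completes the proof of Theorem \ref{thm:converse}.

\begin{remark}
With $S=\{e\}$ and $\gamma=0$, and without \eqref{eq:single}, the construction works for any noncompact $G$.
It gives an ergodic measure with $0<\lrdim\le\urdim<\infty$.
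So these dimensions take nontrivial values for nonunimodular amenable groups too, such as the affine group of the line.
\end{remark}

\section{Another example}\label{sec:another}

Finally we check that Corollary \ref{cor:main} (1) covers $\mathbb{R}^d$-actions to which \cite[Theorem 1.1]{Tsu} does not apply.
The construction is a sparse variant of the one in \cite[\S4]{Tsu}.

\begin{proposition}
There is a continuous action of $\mathbb{R}^d$ on a compact metric space such that $\umdimm(\X,T,\dd)=\infty$ and $\rdim(\mu)=0$ for every $\mu\in\MT$.
\end{proposition}

\begin{proof}
For $k\ge1$ put $L_k=2^{k^2+1}$ and $A_k=\{e_i/k\mid1\le i\le2^{kL_k^d}\}$, where the $e_i$ are the coordinate vectors of $\ell^\infty$.
Let $\X_k$ consist of the maps $x\colon\mathbb{R}^d\to\ell^\infty$ of the form
\[ x(t)=\sum_{n\in\mathbb{Z}^d}(1-|t-s-L_kn|)_+\,a_n\qquad(s\in\mathbb{R}^d,\ a_n\in A_k). \]
These maps have supremum norm $1/k$. So $\X=\{0\}\cup\bigcup_k\X_k$ is a disjoint union, and it is compact in the metric
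$\dd(x,x')=\sup_t2^{-|t|}\norm{x(t)-x'(t)}$. Let $\mathbb{R}^d$ act by translation.

By averaging over $s$, every window $F$ contains at least $\m(F)/L_k^d$ points of some translate $s+L_k\mathbb{Z}^d$.
Varying the $a_n$ at these points gives $\log\#(\X,\dd_F,1/k)\ge k\,\m(F)$.
Hence the upper metric mean dimension is infinite, whether it is computed with all windows or with cubes.

Let $\nu$ be an invariant measure on $\X_k$. This system is a suspension of a full shift and has topological entropy $k$.
So $R(\nu,\varepsilon)\le k$ for all $\varepsilon$, and $\Phi(\nu,\beta)\le k$.
Under $\nu$ the class of $s$ modulo $L_k\mathbb{Z}^d$ is uniformly distributed, and $\dd(x,0)\le\sum_n2^{1-|s+L_kn|}$.
Thus $\int\dd(x,0)\,d\nu(x)\le C2^{-k^2}$, where $C$ depends only on $d$. Taking $Y\equiv0$ for the second bound, we get
\[ \Phi(\nu,\beta)\le\min\{k,C\beta2^{-k^2}\}\le\sqrt{\log\beta}+C\qquad(\beta\ge2). \]
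Every $\mu\in\MT$ is a countable convex combination of such measures and the point mass at $0$.
By Theorem \ref{thm:formula}, $\rdim(\mu)=0$.
\end{proof}

\end{document}
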